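\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Rigidity for critical quasilinear equations]{A short proof of rigidity for critical quasilinear equations on Riemannian manifolds}
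\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complete manifold with nonnegative Ricci curvature which carries a positive solution of the critical $p$-Laplace equation is Euclidean, and that the solution is an Aubin--Talenti bubble. The proof covers every $1<p<n$ and needs no condition at infinity. It therefore gives all three parts of the main theorem of Sun and Wang, as well as the recent extension by He, Sun and Wang. The main step is one application of the linear weak Harnack inequality to a truncation built from the $P$-function. The theorem of Sun and Wang on the quasilinear Liouville equation is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a complete connected Riemannian manifold without boundary and with nonnegative Ricci curvature. For $1<p<n$, the Lane--Emden equation $-\Delta_pu=u^{\beta}$ changes character at $\beta=p_S-1$, where $p_S=np/(n-p)$. Below this exponent one has nonexistence theorems, which go back to Gidas and Spruck \cite{GS} and Serrin and Zou \cite{SZ}. At this exponent one obtains the \emph{critical $p$-Laplace equation}
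\begin{equation}\label{eq:p}
-\Delta_pu=u^{p_S-1},
\end{equation}
which is solved on $\mathbb R^n$ by the \emph{Aubin--Talenti bubbles}
\begin{equation}\label{eq:bubble-p}
u=\left(a+b\abs{x-x_0}^{\frac p{p-1}}\right)^{-\frac{n-p}p},\qquad a,b>0,\quad n\left(\frac{n-p}{p-1}\right)^{p-1}ab^{p-1}=1.
\end{equation}
Its counterpart for $p=n$ is the \emph{Liouville equation}
\begin{equation}\label{eq:n}
-\Delta_nu=e^{nu},
\end{equation}
with the Euclidean solutions
\begin{equation}\label{eq:bubble-n}
u=-\ln\left(a+b\abs{x-x_0}^{\frac n{n-1}}\right),\qquad a,b>0,\quad \frac{n^n}{(n-1)^{n-1}}\,ab^{n-1}=1.
\end{equation}

\subsection{Motivations and background}

The bubbles are the extremals of the Euclidean Sobolev inequality, and for $p=2$ equation \eqref{eq:p} on $\mathbb R^n$ is the Yamabe equation. In that case Caffarelli, Gidas and Spruck \cite{CGS} showed that there are no other positive solutions. For $p\neq2$, classification without an energy assumption was obtained in successively larger ranges of $p$ in \cite{CMR,Ou,Vet}, and for all $p$ by Zhang \cite{Zha}.

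On manifolds one asks in addition whether a solution forces $M$ to be Euclidean. After the work \cite{CM,CMR,CFP}, Sun and Wang \cite[Theorem 1]{SW} proved this under any one of three hypotheses:
\begin{itemize}
\item[(A)] $p>p_n$, where $p_n=\frac{n^2}{3n-2}$ for $n\le4$ and $p_n=\frac{n^2+2}{3n}$ for $n\geq5$;
\item[(B)] a growth bound for the integrals of a power of $u$ over balls;
\item[(C)] a polynomial decay bound for $u$.
\end{itemize}
Each hypothesis has its own estimates, and (C) requires a Cheng--Yau type gradient estimate.

He, Sun and Wang \cite{HSW} recently removed these hypotheses. They start from the same gradient estimate, carry out two further Moser iterations, and combine a radial comparison, a monotonicity formula and a first contact argument. For $p=2$, the preprint \cite{Sub} uses the maximum principle for the $P$-function and the superharmonicity of $u(H-P)$, where $H$ is an upper bound for $P$, in a first contact argument. He, Sun, Wang and Wei \cite{HSWW} reach all $p$ by harmonic replacement on superlevel sets and another monotonicity formula. The last two papers also allow a subharmonic coefficient in \eqref{eq:p}, which we do not consider.

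\subsection{Main results}

As in \cite{SW}, a \emph{weak solution} is a function in $W^{1,p}_{loc}(M)\cap L^\infty_{loc}(M)$ that satisfies the equation in the sense of distributions, with $p=n$ for \eqref{eq:n}. Testing with a constant shows that neither theorem below has any content for compact $M$, so we assume from now on that $M$ is noncompact.

\begin{main}\label{thm:1}
Let $1<p<n$ and let $u$ be a positive weak solution of \eqref{eq:p} on $M$. Then $M$ is isometric to $\mathbb R^n$ and $u$ is given by \eqref{eq:bubble-p}.
\end{main}

\begin{main}\label{thm:2}
Let $F$ be a positive nondecreasing function with
\begin{equation}\label{eq:F}
\int^\infty\frac{ds}{sF(s)}=\infty,
\end{equation}
and let $r$ be the distance from a fixed point of $M$. Let $u$ be a weak solution of \eqref{eq:n} on $M$ such that, for some constant $C$,
\[
u\ge-\frac n{n-1}\ln\left(rF(r)^{1/2}\right)-C\qquad\text{for all large }r.
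\]
Then $M$ is isometric to $\mathbb R^n$ and $u$ is given by \eqref{eq:bubble-n}.
\end{main}

Theorem \ref{thm:1} contains cases (A), (B) and (C) at once and is the rigidity theorem of \cite{HSW}. Theorem \ref{thm:2} is \cite[Theorem 2]{SW}; for sharp forms of its lower bound see \cite{CMR2,Cai}. Thus the statements are known, and the contribution of this paper is the proof of Theorem \ref{thm:1}. It uses no Cheng--Yau estimate, monotonicity formula, blow-up, contact argument or Euclidean classification. The only results quoted are the four classical facts listed in Section \ref{sec:prelim}.

\subsection{Strategy of proof}

Put $q=p/(p-1)$. A negative power $w$ of $u$ satisfies $\Delta_pw=nP$, where $Pw=1+\abs{\nabla w}^p/q$. Rigidity follows from an integral inequality once $P$ is bounded and $w$ is at least of order $r^q$.

Suppose that $P<1$ on a large ball and that $P$ is close to $1$ at its center. Write $w=1+\rho^q/q$, so that $\abs{\nabla\rho}<1$. For $n\ge3$ we use three facts.
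\begin{enumerate}
\item If $1-P$ is small at one point where $\rho$ is comparable to $r$, then $1-P$ is small on average over $B_{2r}$. The reason is that a truncated power of $(1-P)\rho^{-\kappa}$ is a supersolution of a \emph{uniformly} elliptic linear equation on the whole ball.
\item If $1-P$ is small on average over $B_{2r}$, then $\rho\ge r/2$ on $\partial B_r$. This takes one integration by parts.
\item By the maximum principle, $1-P$ is as small somewhere on $\partial B_r$ as it is at the center.
\end{enumerate}
The point found in (3) allows us to repeat (1) with radius $2r$ and the same constants. Hence $\rho\geq r/2$ on all larger spheres. This one conclusion gives both the bound for $P$ and the growth of $w$.

The closest earlier argument is that of \cite{Sub} for $p=2$, as summarized in the introduction of \cite{HSWW}. It also plays a supersolution built from $H-P$ against the maximum principle. The truncation in (1) is what makes such a scheme work for every $p$, and (2) replaces the contact argument. The function $\rho$, and the weighting of $P$ minus a constant by a power of $w$, appear in \cite[Sections 3 and 4]{HSW}. The identities of Section \ref{sec:prelim} and the integral inequality of Section \ref{sec:integral} come from \cite{SZ,Ou,CFP,SW}, and we prove them again. The proof of Theorem \ref{thm:2} uses the same test function as in \cite{SW}.

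Section \ref{sec:prelim} contains the pointwise computations, and Section \ref{sec:integral} the maximum principle and a rigidity criterion. Steps (1)--(3) are carried out in Section \ref{sec:local}. Both theorems are proved in Section \ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

We write $\abs{\,\cdot\,}$ for volume and $\fint$ for an average. Balls with no indicated center are centered at a fixed point $o$, and $\partial B_r(x)$ is the distance sphere, which is never empty. We use the following facts.

\begin{itemize}
\item[(S1)] \emph{Regularity} \cite{DiB,Tol,Tru}. Weak solutions of \eqref{eq:p} and \eqref{eq:n} are $C^1$, and are smooth where their gradient is nonzero. A positive weak solution of \eqref{eq:p} is positive at every point.

\item[(S2)] \emph{Comparison} \cite[Chapter I]{SY}. For $0<r<R$ we have $\abs{B_R(x)}\le(R/r)^n\abs{B_r(x)}$ and $\abs{B_R(x)}\le C_nR^n$. The distance $d$ from a point satisfies $\Delta d\le(n-1)/d$ and $\Delta d^2\le2n$ weakly.

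\item[(S3)] \emph{Moser's weak Harnack inequality} \cite{Mos}, \cite[Section 5]{Sal}. Let $\B$ be a measurable field of symmetric endomorphisms on $B_{2R}(x)$ with eigenvalues in $[L^{-1},L]$. If $\psi>0$ is locally Lipschitz and $\Div(\B\nabla\psi)\le0$ weakly in $B_{2R}(x)$, then
\[
\fint_{B_R(x)}\psi^s\le C\inf_{B_R(x)}\psi^s,
\]
where $s\in(0,1]$ and $C$ depend only on $n$ and $L$.

\item[(S4)] \emph{Tashiro's theorem} \cite[Theorem 2]{Tas}. If a smooth function on $M$ has Hessian $\lambda g$ for a constant $\lambda>0$, then $M$ is isometric to $\mathbb R^n$.
\end{itemize}

Let $1<p\le n$ and $q=p/(p-1)$. Define
\[
w=n^{1/p}\left(\frac{n-p}p\right)^{1/q}u^{-\frac p{n-p}}\quad\text{if }p<n,\qquad\qquad w=n^{1/n}e^{-u}\quad\text{if }p=n,
\]
and put $\W=\abs{\nabla w}^{p-2}\nabla w$. In both cases $\W$ is a constant multiple of $w^{n/q}\abs{\nabla u}^{p-2}\nabla u$, and the product rule turns the equation into
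\begin{equation}\label{eq:w}
\Div\W=nP\ \text{ weakly},\qquad\text{where}\qquad Pw=1+\frac{\abs{\W}^q}{q}.
\end{equation}
The function $P$ is positive and continuous. Note that $\nabla w=\abs{\W}^{q-2}\W$ and $\hin{\W}{\nabla w}=\abs{\W}^q$. The solutions \eqref{eq:bubble-p} and \eqref{eq:bubble-n} correspond exactly to
\begin{equation}\label{eq:model}
w=\frac1\lambda\left(1+\frac{\lambda^q\abs{x-x_0}^q}{q}\right),\qquad\lambda>0.
\end{equation}
For a constant $\Lambda>0$, both \eqref{eq:w} and the family \eqref{eq:model} are preserved by the rescaling
\begin{equation}\label{eq:scale}
(g,w,P)\longmapsto(\Lambda^2g,\ \Lambda w,\ P/\Lambda).
\end{equation}

Let $Z=\{\nabla w=0\}=\{Pw=1\}$. On $M\setminus Z$ define the endomorphisms
\[
\E(X)=\nabla_X\W-PX,\qquad \A=\frac{\abs{\nabla w}^{p-2}}{p-1}\left(\Id+(p-2)\frac{\nabla w\otimes\nabla w}{\abs{\nabla w}^2}\right).
\]
Then $\tr\E=0$, $\A$ is positive definite, and $\A\nabla w=\W$.

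\begin{lem}\label{lem:point}
On $M\setminus Z$ we have $\tr\E^2\ge0$, with equality only where $\E=0$. Moreover,
\begin{gather}
\E\W=w\A\nabla P,\qquad \Div\left(w^{1-n}\E\W\right)\ge w^{1-n}\tr\E^2,\label{eq:bochner}\\
0\le\hin{\E\W}{\nabla P}\le\frac{(n-1)q}{n}P\tr\E^2,\qquad \abs{\E\W}^2\le C_p\abs{\W}^2\tr\E^2,\label{eq:kato}\\
\hin{\E\W}{\nabla(Pw)}\ge-\tfrac14P^2\abs{\W}^q.\label{eq:square}
\end{gather}
\end{lem}

\begin{proof}
Consider the inner product $(X,Y)=\hin{\A^{-1}X}{Y}$. Then $(X,\W)=\hin{X}{\nabla w}$ and $(\W,\W)=\abs{\W}^q$. Since $\nabla\W=(p-1)\A\nabla^2w$, the endomorphism $\E$ is self-adjoint for this inner product. So it is diagonalizable with real eigenvalues, which proves the first assertion. The eigenvalues sum to zero, so by Cauchy--Schwarz the square of each is at most $\frac{n-1}n\tr\E^2$. Hence
\begin{equation}\label{eq:eigen}
(\E\W,\E\W)\le\frac{n-1}n(\W,\W)\tr\E^2 .
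\end{equation}

Differentiating the formula for $Pw$ in \eqref{eq:w} gives
\begin{equation}\label{eq:dP}
\hin{X}{\nabla(Pw)}=((\E+P)X,\W),\qquad\text{and so}\qquad w\hin{X}{\nabla P}=(X,\E\W).
\end{equation}
The second identity says that $\E\W=w\A\nabla P$. Taking $X=\E\W$ in it, and using \eqref{eq:eigen} and $\abs{\W}^q\le qPw$, we obtain the first part of \eqref{eq:kato}. The second part follows from \eqref{eq:eigen}, because the ratio of the eigenvalues of $\A$ depends only on $p$. Taking $X=\E\W$ in the first identity of \eqref{eq:dP}, and using $t^2+Pt\ge-P^2/4$ for each eigenvalue $t$, we obtain \eqref{eq:square}.

Finally, the Ricci identity reads
\[
\Div(\nabla_\W\W)=\tr(\nabla\W)^2+\hin{\W}{\nabla\Div\W}+\Ric(\W,\W).
\]
Here $\tr(\nabla\W)^2=\tr\E^2+nP^2$. Subtracting $\Div(P\W)=nP^2+\hin{\W}{\nabla P}$ gives
\[
\Div(\E\W)\ge\tr\E^2+(n-1)\hin{\W}{\nabla P}.
\]
By \eqref{eq:dP} we have $w\hin{\W}{\nabla P}=\hin{\E\W}{\nabla w}$, and \eqref{eq:bochner} follows.
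\end{proof}

\begin{lem}\label{lem:E0}
Let $U\subset M$ be open and suppose that $\E=0$ on $U\setminus Z$. Then, on all of $U$, the field $\W$ is $C^1$, $\nabla\W=P\,\Id$, and $P$ is locally constant.
\end{lem}

\begin{proof}
The field $\W$ is continuous and vanishes on $Z$, and its derivative on $U\setminus Z$ is $P\,\Id$. So it is locally Lipschitz in $U$, and its derivative vanishes almost everywhere on $U\cap Z$. As $\Div\W=nP>0$, the set $U\cap Z$ is null. Thus the weak derivative of $\W$ is the continuous field $P\,\Id$, and $\W$ is $C^1$. Now \eqref{eq:w} gives $\nabla(Pw)=P\nabla w$, that is, $\nabla P=0$.
\end{proof}

We also need a standard bound for $p$-superharmonic functions.

\begin{lem}\label{lem:growth}
If $p<n$, then $w\le C(1+d)^q$ on $M$ for some constant $C$, where $d=\operatorname{dist}(o,\cdot)$.
\end{lem}

\begin{proof}
Put $\gamma=\frac{n-p}{p-1}$, $m=\min_{\overline B_1}u$ and $\phi=m(d^{-\gamma}-R^{-\gamma})$ with $R>1$. The field $\abs{\nabla\phi}^{p-2}\nabla\phi$ is a negative constant times $d^{1-n}\nabla d$. By (S2), $\Delta_p\phi\ge0\ge\Delta_pu$ weakly in $B_R\setminus\overline B_1$. Since $\phi<u$ on both boundary spheres, testing with $(\phi-u)_+$ gives $\phi\le u$ in this annulus. Letting $R\to\infty$ gives $u\ge md^{-\gamma}$ for $d\ge1$, which is the claim.
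\end{proof}

\section{Integral inequalities}\label{sec:integral}

We integrate \eqref{eq:bochner} against test functions that vanish near $Z$; compare \cite[Lemma 2.5]{HSW}. Thanks to \eqref{eq:square}, no information on second derivatives across $Z$ is required.

\begin{prop}\label{prop:int}
Let $0\le\alpha<\frac n{(n-1)q}$, and let $\Phi\in C^1(0,\infty)$ satisfy $\Phi\ge0$ and $t\Phi'(t)\ge-\alpha\Phi(t)$. Then, for every compactly supported Lipschitz function $\eta$,
\begin{equation}\label{eq:int}
\int_{M\setminus Z}\Phi(P)w^{1-n}\eta^2\tr\E^2\le C_{n,p,\alpha}\int_M\Phi(P)w^{1-n}\abs{\W}^2\abs{\nabla\eta}^2.
\end{equation}
\end{prop}

\begin{proof}
For $\delta>0$ put $\chi_\delta=\min\{1,(Pw-1-\delta)_+/\delta\}$. The function $\Phi(P)\eta^2\chi_\delta$ is Lipschitz with compact support in $M\setminus Z$, so we may test \eqref{eq:bochner} with it. Let $I_\delta<\infty$ be the left side of \eqref{eq:int} with the factor $\chi_\delta$ inserted, and let $J$ be the integral on the right side.

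The terms containing $\nabla P$ and $\nabla\eta$ are estimated by \eqref{eq:kato}. The term containing $\nabla\chi_\delta$ is estimated by \eqref{eq:square}, since $\abs{\W}^q\le2q\delta$ wherever $\nabla\chi_\delta\ne0$. The result is
\[
I_\delta\le\frac{(n-1)q\alpha}{n}I_\delta+C\sqrt{I_\delta J}+\frac q2\int_{\{\delta<Pw-1<2\delta\}}\Phi(P)w^{1-n}P^2\eta^2 .
\]
The first two terms on the right are absorbed by Young's inequality. As $\delta\downarrow0$, the last integral tends to zero by dominated convergence, while $\chi_\delta\uparrow1$ on $M\setminus Z$.
\end{proof}

\begin{cor}[Maximum principle]\label{cor:max}
For every ball $B$ we have $\max_{\overline B}P=\max_{\partial B}P$.
\end{cor}

\begin{proof}
Otherwise choose $m$ strictly between the two maxima, and $\eta\in C_0^\infty(B)$ equal to $1$ near the compact set $\overline B\cap\{P\ge m\}$. With $\Phi(t)=(t-m)_+^2$ and $\alpha=0$, the right side of \eqref{eq:int} vanishes. By Lemma \ref{lem:E0}, $P$ is locally constant on $B\cap\{P>m\}$. The set of maximum points of $P$ in $\overline B$ is then both compact and open in $M$. This is impossible, as $M$ is connected and noncompact.
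\end{proof}

The next criterion, of a type introduced by Karp \cite{Kar}, is a form of \cite[Theorem 3.1]{SW}.

\begin{cor}\label{cor:crit}
Let $0\le\alpha<\frac n{(n-1)q}$, and let $F$ be a positive nondecreasing function satisfying \eqref{eq:F}. Suppose that
\begin{equation}\label{eq:crit}
\int_{B_{2R}\setminus B_R}P^{-\alpha}w^{1-n}\abs{\W}^2\le CR^2F(4R)\qquad\text{for all large }R.
\end{equation}
Then $M$ is isometric to $\mathbb R^n$ and $w$ has the form \eqref{eq:model}.
\end{cor}

\begin{proof}
Put $F_j=F(2^{j+2})$, so that $\sum_j1/F_j=\infty$ by \eqref{eq:F}. For large $k<l$ let $S=\sum_{j=k}^l1/F_j$. Let $\eta$ be the radial function that equals $1$ on $B_{2^k}$, decreases linearly by $1/(SF_j)$ between the radii $2^j$ and $2^{j+1}$ for $k\le j\le l$, and vanishes afterwards. With $\Phi(t)=t^{-\alpha}$, the right side of \eqref{eq:int} is at most
\[
C\sum_{j=k}^l\frac{F_j}{(SF_j)^2}=\frac CS .
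\]
Letting $l\to\infty$ and then $k\to\infty$, we find $\E=0$ on $M\setminus Z$.

By Lemma \ref{lem:E0}, $P$ is a constant $\lambda>0$ and $\nabla\W=\lambda\,\Id$ on $M$. In particular $\W$ is smooth. The function $\abs{\W}^2/(2\lambda)$ has gradient $\W$ and Hessian $\lambda g$, so $M=\mathbb R^n$ by (S4). Then $\W=\lambda(x-x_0)$ for some $x_0$, and the formula for $Pw$ in \eqref{eq:w} is \eqref{eq:model}.
\end{proof}

\section{A local estimate for the $P$-function}\label{sec:local}

In this section $n\ge3$, and all constants are positive and depend only on $n$ and $p$. Our goal is the following estimate; compare the interior estimates for $P$ in \cite{Sub,HSWW}.

\begin{theorem}\label{thm:local}
For every $z\in M$ and $R>0$,
\begin{equation}\label{eq:local}
P(z)\le CR^{-p}\max_{\overline B_R(z)}w^{p-1}.
\end{equation}
\end{theorem}

On any open set where $P<1$ we have $w>1$. There we define a continuous function $h\in(0,1)$ and a $C^1$ function $\rho>0$ by
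\[
h=1-P,\qquad w=1+\frac{\rho^q}q .
\]
Then $\W=\rho\abs{\nabla\rho}^{p-2}\nabla\rho$, and the formula for $Pw$ becomes
\begin{equation}\label{eq:h}
h=\zeta(\rho)\left(1-\abs{\nabla\rho}^p\right),\qquad\text{where}\quad\zeta(t)=\frac{t^q}{q+t^q}<1.
\end{equation}
Consequently
\begin{equation}\label{eq:rho}
\abs{\nabla\rho}<1,\qquad\abs{\W}\le\rho,\qquad P\ge\abs{\nabla\rho}^p .
\end{equation}

The first lemma passes from the value of $h$ at one point to its average.

\begin{lem}\label{lem:harnack}
There are constants $C_0,\kappa,\sigma$ with the following property. If $P<1$ and $\rho\le5r$ on $B_{4r}(x)$, then
\[
\fint_{B_{2r}(x)}h\le C_0\left[h(y)\left(\frac r{\rho(y)}\right)^{\kappa}\right]^{\sigma}\qquad\text{for every }y\in B_{2r}(x).
\]
\end{lem}

\begin{proof}
Let $\Omega=B_{4r}(x)\cap\{\abs{\nabla\rho}^p>1/2\}$, an open set disjoint from $Z$. Put $\B=\rho^{q-2}\A$ on $\Omega$ and $\B=\Id$ elsewhere. On $\Omega$ the eigenvalues of $\B$ are $\abs{\nabla\rho}^{p-2}$ and $\abs{\nabla\rho}^{p-2}/(p-1)$. Hence $\mathcal L=\Div(\B\nabla\,\cdot\,)$ is uniformly elliptic on $B_{4r}(x)$, with constants depending only on $p$.

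We first compute on $\Omega$, where everything is smooth. By \eqref{eq:bochner},
\[
\Div\left(w^{2-n}\rho^{2-q}\,\B\nabla h\right)\le0 .
\]
Since $\abs{\nabla\ln\rho}\le1/\rho$ and $\abs{\nabla\ln w}\le q/\rho$, this gives $\mathcal Lh\le C\abs{\nabla h}/\rho$. By Young's inequality,
\begin{equation}\label{eq:logh}
\mathcal L\ln h=\frac{\mathcal Lh}h-\hin{\B\nabla\ln h}{\nabla\ln h}\le-c\abs{\nabla\ln h}^2+\frac{C_1}{\rho^2}.
\end{equation}
On the other hand $\B\nabla\rho=\W/\rho$. So \eqref{eq:w}, \eqref{eq:rho} and $n\ge3$ give
\begin{equation}\label{eq:logrho}
\mathcal L\ln\rho=\Div\frac{\W}{\rho^2}=\frac{nP-2\abs{\nabla\rho}^p}{\rho^2}\ge\frac{(n-2)\abs{\nabla\rho}^p}{\rho^2}\ge\frac1{2\rho^2}.
\end{equation}
Take $\kappa=\max\{q,2C_1+2\}$ and $v=h\,(5r/\rho)^\kappa$. By \eqref{eq:logh} and \eqref{eq:logrho}, there is a constant $\tau\in(0,1]$ such that
\[
\mathcal L\ln v\le-c\abs{\nabla\ln h}^2-\rho^{-2}\le-\tau\hin{\B\nabla\ln v}{\nabla\ln v}.
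\]
This says that $\mathcal L(v^\tau)\le0$ on $\Omega$.

At points of $B_{4r}(x)\setminus\Omega$, formula \eqref{eq:h} gives $h\ge\zeta(\rho)/2$. As $t^{-\kappa}\zeta(t)$ is decreasing, $v\ge\zeta(5r)/2$ at these points. Therefore
\[
\psi=\min\{v,\ \zeta(5r)/3\}^\tau
\]
is constant near each of them. On $\Omega$ it is the minimum of two supersolutions. Thus $\psi$ is a positive, locally Lipschitz weak supersolution of $\mathcal L$ on the whole of $B_{4r}(x)$.

Finally $v\ge h$ and $\zeta(5r)\ge\zeta(\rho)\ge h$, so $\psi\ge(h/3)^\tau$. With $s$ as in (S3) and $\sigma=\tau s\le1$,
\[
\fint_{B_{2r}(x)}h\le\fint_{B_{2r}(x)}h^\sigma\le3\fint_{B_{2r}(x)}\psi^s\le C\psi(y)^s\le Cv(y)^\sigma.\qedhere
\]
\end{proof}

The second lemma turns a small average of $h$ into growth of $\rho$. Fix
\[
\theta=\frac{24^{-n}}{20n}.
\]

\begin{lem}\label{lem:flux}
Suppose that $P<1$ on $B_{4r}(x)$, that $\rho(x)\le\theta r$, and that $\fint_{B_{2r}(x)}h\le\theta$. Then $\rho\ge r/2$ on $\partial B_r(x)$.
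\end{lem}

\begin{proof}
Write $B=B_{2r}(x)$ and $d=\operatorname{dist}(x,\cdot)$. Test both $\Delta(d^2/2)\le n$ and $\Div\W=nP$ with $\eta=(2r^2-d^2/2)_+$. Since $\abs{\W}\le\rho$, we get
\[
\int_Bd^2\le n\int_B\eta,\qquad\qquad n\int_BP\eta=\int_Bd\hin{\W}{\nabla d}\le\int_Bd\rho .
\]
Hence $\int_Bd(d-\rho)\le n\int_Bh\eta\le2n\theta r^2\abs B$, and so
\begin{equation}\label{eq:excess}
\fint_Bd\,\bigl(d+\rho(x)-\rho\bigr)\le2(n+1)\theta r^2<\frac{24^{-n}r^2}{5}.
\end{equation}
The integrand is nonnegative, because $\abs{\nabla\rho}<1$.

Suppose that $\rho(y)<r/2$ for some $y\in\partial B_r(x)$. On $B_{r/8}(y)\subset B$ we then have $d\ge7r/8$ and $\rho\le5r/8$, so the integrand is at least $r^2/5$ there. Since $B\subset B_{3r}(y)$, (S2) gives $\abs{B_{r/8}(y)}\ge24^{-n}\abs B$. This contradicts \eqref{eq:excess}.
\end{proof}

We now alternate the two lemmas with the maximum principle. Fix $\epsilon\in(0,1)$ such that $C_0(\epsilon\theta^{-\kappa})^\sigma\le\theta$.

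\begin{prop}\label{prop:growth}
Suppose that $P<1$ on $B_{4R}(x)$ and $P(x)\ge1-\epsilon$. Then
\[
\rho\ge r/2\quad\text{on }\partial B_r(x)\qquad\text{whenever}\quad\rho(x)/\theta\le r\le R .
\]
\end{prop}

\begin{proof}
Put $r_0=\rho(x)/\theta>0$; we may assume $r_0\le R$. Call $r\in[r_0,R]$ \emph{good} if there is a point $y\in\overline B_r(x)$ with $h(y)\le\epsilon$ and $\rho(y)\ge\theta r$. Taking $y=x$ shows that $r_0$ is good.

Let $r$ be good. On $B_{4r}(x)$ we have $\rho\le\rho(x)+4r\le5r$. Lemma \ref{lem:harnack} and the choice of $\epsilon$ give $\fint_{B_{2r}(x)}h\le\theta$. Lemma \ref{lem:flux} then gives $\rho\ge r/2$ on $\partial B_r(x)$. By Corollary \ref{cor:max}, some $y'\in\partial B_r(x)$ has $h(y')\le h(x)\le\epsilon$. Since $\rho(y')\ge r/2\ge2\theta r$, this point shows that every radius in $[r,\min\{2r,R\}]$ is good.

Hence all radii in $[r_0,R]$ are good, and we have just seen that the conclusion holds for good radii.
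\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use the usual point selection. Let $x$ maximize $P\cdot(R-\operatorname{dist}(z,\cdot))^p$ over $\overline B_R(z)$, and put $D=R-\operatorname{dist}(z,x)>0$. Fix $\mu\in(0,1/4)$ with $(1-4\mu)^p>1-\epsilon$. Inequality \eqref{eq:local} is invariant under \eqref{eq:scale}, so we may assume $P(x)=1-\epsilon$. Then
\[
P\le(1-4\mu)^{-p}P(x)<1\qquad\text{on }B_{4\mu D}(x).
\]
Either $\rho(x)>\theta\mu D$, or Proposition \ref{prop:growth} gives $\rho\ge\mu D/2$ on $\partial B_{\mu D}(x)$. In both cases $w\ge cD^q$ at some point of $B_R(z)$. As $q(p-1)=p$,
\[
P(z)R^p\le P(x)D^p\le D^p\le C\max_{\overline B_R(z)}w^{p-1}.\qedhere
\]
\end{proof}

\begin{rem}
Only the equation near $\overline B_R(z)$ was used. Since $P\ge1/w$, for $n\ge3$ and $p<n$ the estimate \eqref{eq:local} contains the Schoen-type Harnack inequality $u(z)\left(\inf_{B_R(z)}u\right)^{p-1}\le CR^{p-n}$ of \cite{Zha,HSW}.
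\end{rem}

\section{Rigidity results}\label{sec:rigidity}

It remains to verify \eqref{eq:crit}. Constants may now depend on the solution and on $F$, but not on $R$.

\subsection{Rigidity results for higher dimension}

\begin{proof}[Proof of Theorem \ref{thm:1} for $n\ge3$]
By Theorem \ref{thm:local} and Lemma \ref{lem:growth},
\[
P(z)\le CR^{-p}\bigl(1+\operatorname{dist}(o,z)+R\bigr)^p\qquad\text{for all }z\in M,\ R>0.
\]
Letting $R\to\infty$ shows that $P$ is bounded on $M$. After the rescaling \eqref{eq:scale} we may assume $1-\epsilon<\sup_MP<1$. Move the base point $o$ so that $P(o)\ge1-\epsilon$, and let $d=\operatorname{dist}(o,\cdot)$.

Proposition \ref{prop:growth} now applies with every $R$, so $\rho\ge d/2$ outside a compact set. Since $\abs{\W}\le\rho$, $w\ge\rho^q/q$ and $q(n-1)>n$, for large $d$ we have
\[
w^{1-n}\abs{\W}^2\le C\rho^{2-q(n-1)}\le Cd^{2-n}.
\]
By (S2), condition \eqref{eq:crit} holds with $\alpha=0$ and $F=1$. Corollary \ref{cor:crit} finishes the proof.
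\end{proof}

\subsection{Rigidity results for surfaces and for the Liouville equation}

In the two remaining cases \eqref{eq:crit} can be checked directly, by one computation.

\begin{proof}[Proof of Theorem \ref{thm:1} for $n=2$, and of Theorem \ref{thm:2}]
Here $n=2$ or $p=n$. For all large $R$,
\begin{equation}\label{eq:upper}
\sup_{B_R}w\le C\left(RF(R)^{1/2}\right)^q .
\end{equation}
For Theorem \ref{thm:1} this is Lemma \ref{lem:growth}, with $F=1$. For Theorem \ref{thm:2} it follows from the hypothesis.

Put $\alpha=1-2/n$ and $\beta=(n-1)(n-2)/n$. In both cases
\[
0\le\alpha<\frac n{(n-1)q},\qquad q\beta=n-2,\qquad q(p-1-\beta)=p-n+2\in(1,2].
\]
Since $\abs{\W}^q\le qPw$, $qPw\ge1$ and $2/q\le2-2/n$, we have $\abs{\W}^2\le(qPw)^{2-2/n}$. Hence
\begin{equation}\label{eq:reduce}
P^{-\alpha}w^{1-n}\abs{\W}^2\le CPw^{-\beta}.
\end{equation}

Let $\eta\geq0$ be Lipschitz with compact support. Testing \eqref{eq:w} with $w^{-\beta}\eta^p$ and using $\abs{\W}^q\le qPw$ gives
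\[
n\int Pw^{-\beta}\eta^p\le q\beta\int Pw^{-\beta}\eta^p+p\int(qPw)^{1/q}w^{-\beta}\eta^{p-1}\abs{\nabla\eta}.
\]
As $n-q\beta=2$, H\"older's inequality yields
\[
\int Pw^{-\beta}\eta^p\le C\int w^{p-1-\beta}\abs{\nabla\eta}^p .
\]
Choose $\eta=1$ on $B_{2R}$, supported in $B_{4R}$, with $\abs{\nabla\eta}\le1/R$. By \eqref{eq:upper} and (S2), for large $R$,
\[
\int_{B_{2R}}Pw^{-\beta}\le CR^{n-p}\left(RF(4R)^{1/2}\right)^{p-n+2}\le CR^2F(4R).
\]
The last step uses $p-n+2\le2$ and the fact that $F$ is positive and nondecreasing. Together with \eqref{eq:reduce} this gives \eqref{eq:crit}, and Corollary \ref{cor:crit} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{Cai} X. Cai, \emph{Sharp rigidity for quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}, arXiv:2607.25981.

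\bibitem{CM} G. Catino, D. D. Monticelli, \emph{Semilinear elliptic equations on manifolds with nonnegative Ricci curvature}, arXiv:2203.03345.

\bibitem{CMR} G. Catino, D. D. Monticelli, A. Roncoroni, \emph{On the critical $p$-Laplace equation}, Adv. Math. 433 (2023), 109331.

\bibitem{CMR2} G. Catino, D. D. Monticelli, A. Roncoroni, \emph{Quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}, arXiv:2606.14513.

\bibitem{CFP} G. Ciraolo, A. Farina, C. C. Polvara, \emph{Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a $P$-function approach}, arXiv:2406.13699.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

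\bibitem{HSW} J. He, L. Sun, Y. Wang, \emph{Rigidity for the critical $p$-Laplace equation on Riemannian manifolds}, arXiv:2612.13249.

\bibitem{HSWW} J. He, L. Sun, Y. Wang, G. Wei, \emph{Rigidity for the critical $p$-Laplace equation with a subharmonic coefficient}, arXiv:2612.28648.

\bibitem{Kar} L. Karp, \emph{Subharmonic functions on real and complex manifolds}, Math. Z. 179 (1982), 535--554.

\bibitem{Mos} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Ou} Q. Ou, \emph{On the classification of entire solutions to the critical $p$-Laplace equation}, arXiv:2210.05141.

\bibitem{Sub} \emph{Rigidity for the critical Laplace equation with a subharmonic coefficient}, preprint, arXiv:2612.27262.

\bibitem{Sal} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

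\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.

\bibitem{SZ} J. Serrin, H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

\bibitem{SW} L. Sun, Y. Wang, \emph{Critical quasilinear equations on Riemannian manifolds}, arXiv:2502.08495.

\bibitem{Tas} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965), 251--275.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tru} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Vet} J. V\'etois, \emph{A note on the classification of positive solutions to the critical $p$-Laplace equation in $\mathbb R^n$}, arXiv:2304.02600.

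\bibitem{Zha} Y. R.-Y. Zhang, \emph{Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality}, arXiv:2608.09113.

\end{thebibliography}

\end{document}
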